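\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\udim}{\overline{\dim}_{\mathrm M}}

\title[An elementary proof of the dichotomy]{An elementary proof of the dichotomy\\ for expansions of the real field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fornasiero, Hieronymi and Miller proved that an expansion of the real field either defines $\Z$, or defines no bounded nowhere dense subset of $\R$ of positive upper Minkowski dimension. We give a short proof from the definitions. It consists of one application of the pigeonhole principle and one nested-interval construction. It uses neither geometric measure theory nor any earlier criterion for the definability of $\Z$.
\end{abstract}

\maketitle

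\section{Introduction}

For bounded $E\subseteq\R$ and $r>0$, let $N(E,r)$ be the least number of closed balls of radius $r$ that cover $E$. The upper Minkowski dimension of $E$ is
\[
\udim E=\limsup_{r\downarrow0}\frac{\log N(E,r)}{\log(1/r)}\qquad(\log 0:=-\infty).
\]
``Definable'' means definable with parameters in a fixed expansion of $(\R,+,\cdot)$. The version without parameters follows at once; see Section~\ref{s:rem}.

\begin{thm}[Fornasiero--Hieronymi--Miller \cite{FHM}]
In every expansion of $(\R,+,\cdot)$, either $\Z$ is definable, or $\udim E\le0$ for every bounded nowhere dense definable $E\subseteq\R$.
\end{thm}

\subsection*{Previous proofs}
The proof in \cite{FHM} has two steps, and each rests on an outside theorem.

The first step shows that if $\udim E>0$, then some linear image of some power $E^n$ has a dense set of difference quotients. It uses the formula $\udim E^n=n\,\udim E$, the projection theorem of Falconer and Howroyd \cite{FaH}, and an argument of Falconer about cones and Lipschitz graphs. Hieronymi and Miller \cite{HM} later proved a stronger theorem, for Assouad dimension and projections of closed definable sets. Their Section~3 treats subsets of $\R$ axiomatically, from a few basic properties of the dimension.

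The second step passes from a dense set to a definition of $\Z$. It quotes Hieronymi's theorem \cite[Theorem~A]{H11}: if $X\subseteq\R$ is discrete and $f\colon X^m\to\R$ has somewhere dense image, then $(\R,+,\cdot,f)$ defines $\Z$. Much of the difficulty lies here. The proof of that theorem reduces to a closed discrete set and $m=1$, uses the delicate approximation scheme of \cite{H10}, and ends with a form of Miller's asymptotic extraction of groups \cite{M}. Hieronymi and Tychonievich \cite{HT} reproved the closed discrete case, using a calculus of finite approximations and three real parameters to code all relations on the discrete set. Fornasiero and Hieronymi \cite{FH} extended the criterion to definably complete fields.

\subsection*{What is new}
The statement is known, and the contribution is the proof. Each of the two steps, together with everything it quotes, is replaced by a short lemma proved in full.

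Lemma~\ref{l:roots} uses roots of polynomials in place of difference quotients of projections. Density then follows from a single count. No product formula, projection theorem, Lipschitz map or iteration is needed.

Lemma~\ref{l:code} works directly with any increasing family of finite sets, and exhibits $\Z$ as the set of accumulation points of an explicit definable set. No reduction to closed discrete sets, growth estimate, coding of tuples or asymptotic extraction is needed.

Several ideas are borrowed. The use of endpoints of complementary intervals comes from \cite{FHM}. Filtering a set by the size of its gaps appears in \cite{H11}, where it is credited to Fornasiero. The idea of letting the best left approximations of one real number select the stages at which a second real number is read comes from \cite{HT}, and Lemma~\ref{l:code} is a much reduced form of that construction. Finding a small value of a polynomial by pigeonhole, and then a nearby root, is classical in Diophantine approximation; see \cite{B}.

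\section{The proof}

\begin{lem}\label{l:roots}
Let $A\subseteq\R$ be bounded, and let $n$ be a positive integer with $\udim A>1/n$. Then the real parts of the complex roots of the nonzero polynomials of degree less than $n$ with coefficients in $A-A$ form a dense subset of $\R$.
\end{lem}

\begin{proof}
Fix $\lambda\in\R$ and $0<\varepsilon<1$. Let $A$ lie in an interval of length $L$, and put $C=1+|\lambda|+\dots+|\lambda|^{n-1}$. Since $\udim A>1/n$, the quantity $rN(A,r)^n$ is unbounded as $r\downarrow0$. So there is $r>0$ with
\begin{equation}\label{e:count}
N(A,r)^n>1+\frac{CL}{r\varepsilon^n}.
\end{equation}
Let $S$ be a maximal subset of $A$ whose points are at least $r$ apart. It is finite, and the balls of radius $r$ about its points cover $A$. Hence $|S|\ge N(A,r)$.

As $s$ ranges over $S^n$, the sums $s_0+s_1\lambda+\dots+s_{n-1}\lambda^{n-1}$ lie in an interval of length $CL$. So two distinct tuples $s,s'$ give sums that differ by at most $CL/(|S|^n-1)<r\varepsilon^n$. Thus the nonzero polynomial $P(X)=\sum_{j<n}(s_j-s_j')X^j$ satisfies $|P(\lambda)|<r\varepsilon^n$.

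Factor $P(X)=c\prod_j(X-z_j)$ over $\mathbb C$, the product being empty if $P$ is constant. The leading coefficient $c$ is a difference of distinct points of $S$, so $|c|\ge r$. Therefore
\[
\prod_j|\lambda-z_j|<\varepsilon^n\le\varepsilon^{\deg P}.
\]
Hence $P$ has a root $z$ with $|\lambda-z|<\varepsilon$, and then $|\lambda-\operatorname{Re}z|<\varepsilon$.
\end{proof}

A family $(F_t)_{t>0}$ of subsets of $\R$ is \emph{definable} if $\{(t,u):u\in F_t\}$ is definable. It is \emph{increasing} if $F_s\subseteq F_t$ whenever $s\le t$.

\begin{lem}\label{l:code}
If there is a definable increasing family $(F_t)_{t>0}$ of finite sets whose union $D$ is dense in $\R$, then $\Z$ is definable.
\end{lem}

\begin{proof}
Call $h(d)=\inf\{t>0:d\in F_t\}$ the \emph{height} of $d\in D$. Only finitely many points have height at most $t$, since they all lie in $F_{t+1}$. A \emph{gap} of $F_t$ is an interval $(a,b)$ between consecutive points of $F_t$. For $x$ in such a gap, put
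\[
\rho(t,x)=\frac1{a-x}+\frac1{b-x}.
\]
The functions $h$ and $\rho$ are definable, and $\rho(t,\cdot)$ maps each gap of $F_t$ continuously onto $\R$.

\smallskip
\emph{Construction.} Let $c_1,c_2,\dots$ be a sequence of integers in which every integer occurs infinitely often. Take any $d_0\in D$, and let $I_0=[0,1]$. We choose points $d_0<d_1<\cdots$ of $D$ and nondegenerate compact intervals $I_0\supseteq I_1\supseteq\cdots$ such that, for all $k\ge1$,
\begin{align}
h(d_{k-1})<h(d_k)\le h(e)\quad&\text{for all } e\in D\cap(d_{k-1},d_k],\label{e:height}\\
c_k<\rho(h(d_k),x)<c_k+1/k\quad&\text{for all } x\in I_k.\label{e:value}
\end{align}

Given $d_{k-1}$ and $I_{k-1}$, take $T>h(d_{k-1})$ so large that $F_T$ has two points in $I_{k-1}$. Take $0<\delta<2^{-k}$ so small that $(d_{k-1},d_{k-1}+\delta)$ contains no point of height at most $T$. Let $d_k$ be a point of $D$ of least height in this interval. Then $h(d_k)>T$, and \eqref{e:height} holds. Since $F_{h(d_k)}\supseteq F_T$, some gap of $F_{h(d_k)}$ lies inside $I_{k-1}$. As $\rho(h(d_k),\cdot)$ maps this gap continuously onto $\R$, the gap contains a nondegenerate compact interval $I_k$ satisfying \eqref{e:value}.

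\smallskip
\emph{Definition of $\Z$.} Fix $x\in\bigcap_kI_k$, and let $y=\lim_k d_k\le d_0+1$. Consider the definable set
\[
B=\{\,d\in D\cap(d_0,y):\ h(d)<h(e)\text{ for all }e\in D\cap(d,y)\,\}.
\]
We claim that $B=\{d_1,d_2,\dots\}$. The intervals $(d_{k-1},d_k]$ partition $(d_0,y)$. A point $d\in D\cap(d_{k-1},d_k)$ is not in $B$, because $h(d_k)\le h(d)$ by \eqref{e:height}. On the other hand, each $e\in D\cap(d_k,y)$ lies in $(d_{j-1},d_j]$ for some $j>k$, so $h(e)\ge h(d_j)>h(d_k)$. Thus $d_k\in B$, which proves the claim.

Consequently the definable set
\[
V=\{\,\rho(h(d),x):d\in B\,\}
\]
equals $\{v_1,v_2,\dots\}$, where $c_k<v_k<c_k+1/k$ by \eqref{e:value}. Every integer is an accumulation point of $V$, because it equals $c_k$ for infinitely many $k$. There are no other accumulation points, because $\operatorname{dist}(v_k,\Z)\to0$. So $\Z$ is defined by the formula
\[
\forall\varepsilon>0\ \ \exists v\in V\ \ \bigl(0<|v-z|<\varepsilon\bigr).\qedhere
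\]
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $E\subseteq\R$ be bounded, nowhere dense and definable, with $\udim E>1/n$ for some positive integer $n$. We show that $\Z$ is definable. A finite union of closed balls is closed, so a set and its closure have the same covering numbers. We may therefore assume that $E$ is closed.

For $t>0$, put
\[
A_t=\{\,a\in E: E\cap(a,a+1/t)=\emptyset\,\}.
\]
This is a definable increasing family. Each $A_t$ is finite, because it is bounded and its points are at least $1/t$ apart. The union $A=\bigcup_tA_t$ is dense in $E$. Indeed, given $e\in E$ and $\varepsilon>0$, pick $u\in(e,e+\varepsilon)\setminus E$; then $\max(E\cap[e,u])$ lies in $A\cap[e,e+\varepsilon)$. Hence $\udim A=\udim E>1/n$.

Let $F_t$ be the set of all $u\in\R$ for which there are $v\in\R$ and distinct tuples $a,b\in (A_t)^n$ with
\[
\sum_{j<n}(a_j-b_j)(u+iv)^j=0.
\]
The real and imaginary parts of this equation are polynomial equations in $a,b,u,v$, so the family $(F_t)$ is definable. It is increasing. Each $F_t$ is finite, since it comes from the roots of finitely many nonzero polynomials. Every finite subset of $A$ lies in some $A_t$, so $\bigcup_tF_t$ is dense in $\R$ by Lemma~\ref{l:roots}. By Lemma~\ref{l:code}, $\Z$ is definable.
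\end{proof}

\section{Remarks}\label{s:rem}

The proof is complete, and does not depend on these remarks.

\subsection*{The alternatives are exclusive}
If $\Z$ is definable, then so is the bounded nowhere dense set $E=\{1/k:k=1,2,\dots\}$. Its $k$ largest points are more than $k^{-2}$ apart. So $N(E,k^{-2}/2)\ge k$, and $\udim E\ge1/2$.

\subsection*{Parameters}
If a formula $\varphi(z,p)$ defines $\Z$ for some tuple $p$, then $\Z$ is definable without parameters. Indeed, $\Z$ is the only set $Z\subseteq\R$ with $Z+1=Z$ and $Z\cap[0,1)=\{0\}$. So it is defined by ``there is $p$ such that $\varphi(z,p)$ holds and the set defined by $\varphi(\cdot,p)$ has these two properties''.

\subsection*{Assouad dimension}
The same proof gives the stronger result of \cite{HM} for subsets of the line: \emph{if a nowhere dense definable set $E\subseteq\R$, bounded or not, has positive Assouad dimension, then $\Z$ is definable.} The hypothesis means that, for some $n$, the quantity $(r/L)\,N(E\cap J,r)^n$ is unbounded, where $0<r<L$ and $J$ is an open interval of length $L$. Pass to the closure of $E$, and add the condition $|a|\le t$ to the definition of $A_t$. Since $A\cap J$ is dense in $E\cap J$, for any $\lambda$ and $\varepsilon$ we can choose $J$ and $r$ so that \eqref{e:count} holds with $A\cap J$ in place of $A$. Take $S$ inside $A\cap J$; the rest is unchanged.

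\subsection*{Hieronymi's theorem}
The criterion quoted in \cite{FHM} is itself a consequence of Lemma~\ref{l:code}. Let $X\subseteq\R^m$ be discrete, and let $f\colon X\to\R$ be definable with image dense in an open interval $U$. Let $X_t$ be the finite set of points of $X$ that have norm at most $t$ and distance at least $1/t$ from every other point of $X$. Apply the lemma to $F_t=g(U\cap f(X_t))$, where $g\colon U\to\R$ is a semialgebraic homeomorphism.

\begin{thebibliography}{9}

\bibitem{B} Y. Bugeaud, \emph{Approximation by algebraic numbers}, Cambridge Tracts in Mathematics 160, Cambridge University Press, 2004.

\bibitem{FaH} K. J. Falconer and J. D. Howroyd, \emph{Projection theorems for box and packing dimensions}, Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996), 287--295.

\bibitem{FH} A. Fornasiero and P. Hieronymi, \emph{A fundamental dichotomy for definably complete expansions of ordered fields}, J. Symb. Log. \textbf{80} (2015), 1091--1115. arXiv:1305.4767.

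\bibitem{FHM} A. Fornasiero, P. Hieronymi and C. Miller, \emph{A dichotomy for expansions of the real field}, Proc. Amer. Math. Soc. \textbf{141} (2013), 697--698. arXiv:1105.2946.

\bibitem{H10} P. Hieronymi, \emph{Defining the set of integers in expansions of the real field by a closed discrete set}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2163--2168. arXiv:0906.4972.

\bibitem{H11} P. Hieronymi, \emph{Expansions of subfields of the real field by a discrete set}, Fund. Math. \textbf{215} (2011), 167--175. arXiv:1012.3508.

\bibitem{HM} P. Hieronymi and C. Miller, \emph{Metric dimensions and tameness in expansions of the real field}, Trans. Amer. Math. Soc. \textbf{373} (2020), 849--874. arXiv:1510.00964.

\bibitem{HT} P. Hieronymi and M. Tychonievich, \emph{Interpreting the projective hierarchy in expansions of the real line}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3259--3267. arXiv:1203.6299.

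\bibitem{M} C. Miller, \emph{Avoiding the projective hierarchy in expansions of the real field by sequences}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1483--1493.

\end{thebibliography}

\end{document}
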